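\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{Uniqueness for two phaseless inverse scattering problems via the zero frequency limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klibanov and Romanov proved that the refractive index in the 3-d Helmholtz equation is determined by the intensity of the scattered field, with point sources and detectors on a sphere. We give a short proof which needs neither high frequency asymptotics nor geodesic lines. The intensity is analytic in the frequency. At zero frequency the leading coefficient of the scattered field is non-negative, so its modulus determines it. An explicit formula turns this coefficient into the Fourier transform of the unknown contrast. The index need only be continuous, one interval of frequencies is enough, and the intensity of the full field can be used as well. We also give a self-contained proof for the case when the data are replaced with their principal high frequency part.
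\end{abstract}

\textbf{AMS classification codes:} 35R30.

\section{Introduction}

At optical and X-ray wavelengths a detector records the intensity of a wave but not its phase. Imaging of nanostructures and cells therefore leads to Phaseless Inverse Scattering Problems (PISPs), in which a coefficient of a PDE has to be found from the modulus of a solution.

The subject of this paper is the main uniqueness theorem of Klibanov and Romanov, Theorem 2 of \cite{KR}. Its proof has three substantial ingredients. The first is an expansion of the fundamental solution of a hyperbolic equation near the wave front. The second is Vainberg's theory of the decay of that solution in time \cite{V}. Together they give a high frequency asymptotics of the intensity, whose principal part contains the travel times. The third is the uniqueness theorem for the Inverse Kinematic Problem \cite{MR}. The index has to be of class $C^{15}$, its geodesic lines have to be regular, and the remainder of the asymptotics is discarded.

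Exact data were later treated in \cite{K} for the full field and in \cite{KR17} for the scattered field, still within this geometric framework. In \cite{K} the data are continued analytically in the frequency, as they are below, but the phase is then recovered through a study of complex zeros. Uniqueness at a fixed frequency is known when superpositions of point sources and two spheres are available \cite{XZZ}.

We work at zero frequency instead. It is an idea of Lavrent'ev \cite{Lav} that, when the phase is known, this limit gives a \emph{linear} integral equation for the unknown coefficient; see \cite{KLZ} for the derivation and history. Uniqueness for that equation follows from the completeness of products of harmonic functions \cite{Ramm,Kok18}, and the exponentials which we use are those of Calder\'on \cite{Cal}. The closest earlier work is by Kokurin \cite{Kok}. He proved uniqueness from the modulus of the full field, with sources on a segment and detectors in a planar domain. As far as we recall, his proof also passes through the Lavrent'ev equation, and we claim no priority for applying that equation to phaseless data. His data are more economical than ours, but they are not the data of \cite{KR}.

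Two observations make our proof short. First, the sign condition already imposed in \cite{KR} makes the leading coefficient of the scattered field non-negative, so phase retrieval amounts to one square root. Second, on a sphere the Lavrent'ev equation is solved by one formula, so no completeness theorem is needed. None of the three ingredients listed above is used. Apart from textbook analysis, we rely only on the unique solvability of the forward problem, which is needed to define the data. Since analytic continuation is unstable, the result is a uniqueness proof and not a numerical method.

Section 2 formulates the problems and recalls the theorem of \cite{KR}. Sections 3 and 4 contain the new proof. Section 5, which the new proof does not use, treats the data from which the remainder has been removed.

\section{Problem statement}

Fix $0<R<B$ and put $\Omega=\{|x|<R\}$, $Y=\{|x|<B\}$, $S=\partial Y$ in $\mathbb{R}^3$. The refractive index $n>0$ is subject to the conditions
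\begin{equation}
n^2=1+\beta,\qquad \beta\in C(\mathbb{R}^3),\qquad \beta\ge 0,\qquad \beta=0\ \text{ outside }\Omega. \label{n}
\end{equation}
For $k>0$ and $y\in S$, the wave field $u(x,k,y)$ solves
\begin{equation}
\Delta u+k^2n^2u=-\delta(x-y),\qquad x\in\mathbb{R}^3, \label{eq}
\end{equation}
\begin{equation}
\partial_r u+iku=o(r^{-1}),\qquad r=|x|\to\infty. \label{rad}
\end{equation}
The scattered wave $u_{sc}\in H^2_{loc}(\mathbb{R}^3)$ is defined by
\[
u(x,k,y)=g_k(x-y)+u_{sc}(x,k,y),\qquad g_k(x)=\frac{e^{-ik|x|}}{4\pi|x|}.
\]
We use two standard facts about the forward problem for $k>0$; see Chapter 8 of \cite{CK}, in particular Theorem 8.7. That book uses the complex conjugate radiation condition, which is immaterial since $\beta$ is real.
\begin{enumerate}
\item[(a)] If $q$ is continuous and compactly supported, then $g_k*q$ is the only solution $v\in H^2_{loc}$ of $\Delta v+k^2v=-q$ which satisfies \eqref{rad}.
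\item[(b)] The only solution $v\in H^2_{loc}$ of $\Delta v+k^2n^2v=0$ which satisfies \eqref{rad} is $v=0$.
\end{enumerate}

Let $K\subset(0,\infty)$ be a nonempty open interval. In \cite{KR} the frequencies fill a half line.

\medskip
\textbf{PISP1.} \emph{Find $\beta$ from the values of}
\[
f_1(x,k,y)=|u_{sc}(x,k,y)|^2,\qquad x,y\in S,\quad k\in K.
\]

\textbf{PISP2.} \emph{Find $\beta$ from the values of}
\[
f_2(x,k,y)=|u(x,k,y)|^2,\qquad x,y\in S,\quad x\ne y,\quad k\in K.
\]

In \cite{KR} it is required in addition that $n\in C^{15}(\mathbb{R}^3)$ and that the following holds.

\medskip
\textbf{Assumption.} Any two points of $\mathbb{R}^3$ are joined by exactly one geodesic line of the metric $n(x)|dx|$.

\medskip
Let $\tau(x,y)$ be the distance in this metric. It is shown in \cite{KR} that $f_1=p+O(1/k)$ as $k\to\infty$, where, for $x\neq y$,
\begin{equation}
p(x,k,y)=A^2(x,y)+\frac{1}{16\pi^2|x-y|^2}-\frac{A(x,y)}{2\pi|x-y|}\cos\big[k(\tau(x,y)-|x-y|)\big]. \label{p}
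\end{equation}
Here $A=\sqrt{J}/(4\pi\tau)$ is the positive amplitude of geometrical optics, and $J$ is the Jacobian of the geodesic coordinates. We do not use this asymptotics. Theorem 2 of \cite{KR} states that two such indices coincide if they generate the same function $f_1$ and this function has the form \eqref{p}, the remainder being dropped.

\medskip
\textbf{Remark.} Theorem 2 below draws this conclusion from the equality of the functions $f_1$ alone, and so it contains the theorem as stated. One may also understand ``dropping the remainder'' to mean that only the functions $p$ are assumed to be equal. That version is Theorem 3. Thus both readings are proved.

\section{The auxiliary integral equation}

The left hand side of the Lavrent'ev equation is
\begin{equation}
F(x,y)=\int_\Omega g_0(x-z)\,\beta(z)\,g_0(z-y)\,dz,\qquad x,y\in S. \label{F}
\end{equation}
This function is continuous, and $F\ge0$ by \eqref{n}.

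\medskip
\textbf{Theorem 1.} \emph{Let \eqref{n} hold and fix $x,y\in S$. Then $u_{sc}(x,k,y)=k^2w(k)$ for all $k>0$, where $w$ is holomorphic in a complex neighborhood of $[0,\infty)$ and $w(0)=F(x,y)$.}

\medskip
\textbf{Proof.} For $k\in\mathbb{C}$ define an operator on $C(\overline\Omega)$ by
\[
(T_k\varphi)(z)=\int_\Omega g_k(z-z')\beta(z')\varphi(z')\,dz'.
\]
It is compact, since its kernel is weakly singular. It is an entire function of $k$: when the exponential in $g_k$ is expanded, the coefficient of $k^m$ has norm at most $(2R)^m\|T_0\|/m!$.

The operator $I-k^2T_k$ is invertible for every $k\ge0$. At $k=0$ it is the identity. If $k>0$ and $\varphi=k^2T_k\varphi$, then $v=k^2g_k*(\beta\varphi)$ equals $\varphi$ on $\overline\Omega$. By (a), $v$ satisfies \eqref{rad} and $\Delta v+k^2v=-k^2\beta v$. Hence $v=0$ by (b), and the Fredholm alternative applies. The Neumann series about each point $k\geq 0$ now shows that $(I-k^2T_k)^{-1}$ is holomorphic in a neighborhood of $[0,\infty)$.

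For $k>0$ we have $\Delta u_{sc}+k^2u_{sc}=-k^2\beta u$, so $u_{sc}=k^2g_k*(\beta u)$ by (a). On $\overline\Omega$ this means that $(I-k^2T_k)u=g_k(\cdot-y)$. Therefore $u_{sc}(x,k,y)=k^2w(k)$, where
\[
w(k)=\int_\Omega g_k(x-z)\,\beta(z)\,\big[(I-k^2T_k)^{-1}g_k(\cdot-y)\big](z)\,dz.
\]
Since $x,y\notin\overline\Omega$, both $g_k(x-\cdot)$ and $g_k(\cdot-y)$ are entire functions of $k$ with values in $C(\overline\Omega)$. Thus $w$ is holomorphic near $[0,\infty)$, and setting $k=0$ gives \eqref{F}. $\square$

\section{Solution of PISP1 and PISP2 via the Fourier transform}

\subsection{Reconstruction of the function $F(x,y)$}

Fix $x,y\in S$. A real analytic function on $[0,\infty)$ is determined by its values on $K$.

\medskip
\textbf{Case 1: PISP1.} By Theorem 1,
\[
k^{-4}f_1(x,k,y)=(\operatorname{Re}w(k))^2+(\operatorname{Im}w(k))^2 .
\]
The right hand side is real analytic on $[0,\infty)$. Hence the data determine its value at $k=0$, which is $F^2(x,y)$. Since $F\ge0$, they determine $F(x,y)$.

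\medskip
\textbf{Case 2: PISP2.} Let $x\ne y$. Since $|g_k|=g_0$ for real $k$,
\[
k^{-2}\big[f_2(x,k,y)-g_0^2(x-y)\big]=2\operatorname{Re}\big[\,\overline{g_k(x-y)}\,w(k)\big]+k^2|w(k)|^2 .
\]
The right hand side is again real analytic on $[0,\infty)$, and its value at $k=0$ is $2g_0(x-y)F(x,y)$. So the data determine $F$ for $x\neq y$, and on all of $S\times S$ by continuity.

\subsection{Reconstruction of the function $\beta(x)$}

Let $h$ be harmonic in $\mathbb{R}^3$, let $z\in Y$, and let $\nu=x/B$ be the outer normal at $x\in S$. Green's formula reads
\[
h(z)=\int_S\big[g_0(x-z)\,\partial_\nu h(x)-h(x)\,\partial_\nu g_0(x-z)\big]\,dS_x .
\]
Since $2x\cdot(x-z)=|x-z|^2+B^2-|z|^2$ on $S$, we have
\[
-2\,\partial_\nu g_0(x-z)=\frac{g_0(x-z)}{B}+\frac{B^2-|z|^2}{4\pi B|x-z|^3}.
\]
The last term is the Poisson kernel of $Y$, so its integral against $h$ equals $h(z)$. Doubling Green's formula and subtracting $h(z)$, we get
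\begin{equation}
h(z)=\int_S g_0(x-z)\Big[2\,\partial_\nu h(x)+\frac{h(x)}{B}\Big]\,dS_x . \label{layer}
\end{equation}

Given $\xi\in\mathbb{R}^3$, choose $\eta\in\mathbb{R}^3$ with $\eta\cdot\xi=0$ and $|\eta|=|\xi|$, and put
\[
a=\frac{i\xi+\eta}{2},\qquad b=\frac{i\xi-\eta}{2}.
\]
Then $a\cdot a=b\cdot b=0$, where the dot product is bilinear. Hence $e^{a\cdot z}$ and $e^{b\cdot z}$ are harmonic, and their product is $e^{i\xi\cdot z}$. Represent each of them by \eqref{layer}, multiply the two representations by $\beta(z)$, and integrate over $\Omega$. All integrands are bounded, so Fubini's theorem and \eqref{F} give
\begin{equation}
\int_\Omega\beta(z)e^{i\xi\cdot z}\,dz=\frac1{B^2}\int_S\int_S(1+2a\cdot x)(1+2b\cdot y)\,e^{a\cdot x+b\cdot y}F(x,y)\,dS_x\,dS_y . \label{final}
\end{equation}

By subsection 4.1, the data of either problem determine the right hand side of \eqref{final} for every $\xi$. They therefore determine the Fourier transform of $\beta$, and so $\beta$ itself. This proves our main result.

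\medskip
\textbf{Theorem 2} (uniqueness). \emph{Let $n_1$ and $n_2$ satisfy \eqref{n}. If they generate the same data in PISP1, or the same data in PISP2, then $n_1\equiv n_2$.} \hfill$\square$

\section{The truncated data}

We now suppose that only the principal part \eqref{p} is known. Such data consist of travel times and amplitudes, so geodesic lines enter the argument. Let $n_1,n_2\in C^2(\mathbb{R}^3)$ satisfy \eqref{n} and the Assumption, and let $\tau_1,\tau_2$ be their distance functions. Let $p_j$ be given by \eqref{p} with $\tau=\tau_j$ and with \emph{any} positive function $A=A_j$. Suppose that $p_1=p_2$ for all distinct $x,y\in S$ and all $k\in K$.

\subsection{Equality of the functions $\tau_j(x,y)$ on $S\times S$}

Fix distinct $x,y\in S$. The numbers $d_j=\tau_j(x,y)-|x-y|$ are non-negative, because $n_j\ge1$. Suppose, say, that $d_1>d_2$. Since $A_1\neq0$, the equality $p_1=p_2$ expresses $\cos kd_1$ on $K$ as a linear combination of $1$ and $\cos kd_2$. This is impossible, since exponentials with distinct frequencies are linearly independent on every interval. Hence $\tau_1=\tau_2$ on $S\times S$.

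\subsection{Equality of the functions $n_j(x)$}

The remaining step is the theorem of Mukhometov and Romanov \cite{MR}, which we prove instead of quoting. The idea of averaging a length inequality over all geodesic lines is taken from Croke \cite[Theorem C]{Cr}, and \eqref{avg} below is a form of Santal\'o's formula. We replace Croke's volume comparison and H\"older inequality with a symmetrization. The resulting integral is familiar from stability estimates for the Inverse Kinematic Problem.

The metric $n_1|dx|$ is complete, since $n_1\geq 1$. By the Hopf--Rinow theorem and the Assumption, every segment of its geodesic lines is a shortest path. So a geodesic line which meets $Y$ stays outside $\overline Y$ for all large positive and negative times. It has a first and a last point $x,y\in S$ in $\overline Y$. Let $\Gamma$ be the segment between them, and let $d\sigma$ be the Euclidean arc length. Then
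\begin{equation}
\int_\Gamma (n_2-n_1)\,d\sigma\ \ge\ \tau_2(x,y)-\tau_1(x,y)=0. \label{len}
\end{equation}

Let $\Phi_t$ be the unit speed geodesic flow of $n_1|dx|$ on the space $\mathbb{R}^3\times\mathbb{S}^2$ of pairs $q=(z,\omega)$ of points and directions. By Liouville's theorem it preserves the measure $d\mu=n_1^3(z)\,dz\,d\omega$. Let $\chi$ be the indicator function of $M=Y\times\mathbb{S}^2$. The function $\psi(q)=n_2(z)/n_1(z)-1$ vanishes outside $M$. For $q\in M$ put
\[
\ell(q)=\int_{\mathbb{R}}\chi(\Phi_tq)\,dt,\qquad \Psi(q)=\int_{\mathbb{R}}\psi(\Phi_tq)\,dt .
\]
The function $\ell$ is positive, finite and constant along trajectories. Since $dt=n_1\,d\sigma$, inequality \eqref{len} says that $\Psi\ge0$. The substitution $q\mapsto\Phi_{-t}q$ gives
\begin{equation}
\int_M\psi\,d\mu=\int_{\mathbb{R}}\int_M\frac{\psi(q)\chi(\Phi_tq)}{\ell(q)}\,d\mu\,dt
=\int_{\mathbb{R}}\int_M\frac{\psi(\Phi_{-t}q)}{\ell(q)}\,d\mu\,dt=\int_M\frac{\Psi}{\ell}\,d\mu\ge0. \label{avg}
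\end{equation}
The same equalities with $|\psi|$ in place of $\psi$ justify the use of Fubini's theorem. Thus
\[
\int_Y(n_2-n_1)\,n_1^2\,dz\ge0 .
\]
Interchanging $n_1$ and $n_2$ and adding the two inequalities, we obtain
\[
\int_Y(n_1-n_2)^2(n_1+n_2)\,dz\le0 .
\]
Hence $n_1=n_2$ in $Y$, and both functions equal $1$ outside $Y$. We have proved the following.

\medskip
\textbf{Theorem 3} (uniqueness). \emph{Let $n_1,n_2\in C^2(\mathbb{R}^3)$ satisfy \eqref{n} and the Assumption. If the corresponding functions \eqref{p}, formed with any positive amplitudes, coincide for all distinct $x,y\in S$ and all $k\in K$, then $n_1\equiv n_2$.} \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Cal} A.~P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, New York, 2013.

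\bibitem{Cr} C.~B. Croke, Rigidity and the distance between boundary points, \emph{J. Differential Geom.} 33 (1991), 445--464.

\bibitem{K} M.~V. Klibanov, Uniqueness of a phaseless inverse scattering problem for the generalized 3-D Helmholtz equation, arXiv:1607.03978.

\bibitem{KLZ} M.~V. Klibanov, J. Li and W. Zhang, Linear Lavrent'ev integral equation for the numerical solution of a nonlinear coefficient inverse problem, arXiv:2010.14144.

\bibitem{KR} M.~V. Klibanov and V.~G. Romanov, Reconstruction procedures for two inverse scattering problems without the phase information, \emph{SIAM J. Appl. Math.} 76 (2016), 178--196. Theorem numbers refer to arXiv:1505.01905.

\bibitem{KR17} M.~V. Klibanov and V.~G. Romanov, Uniqueness of a 3-D coefficient inverse scattering problem without the phase information, \emph{Inverse Problems} 33 (2017), 095007.

\bibitem{Kok18} M.~Yu. Kokurin, On the completeness of products of harmonic functions and the uniqueness of the solution of the inverse acoustic sounding problem, \emph{Mat. Zametki} 104 (2018), 708--716.

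\bibitem{Kok} M.~Yu. Kokurin, On the uniqueness of the solution of the inverse coefficient problem for the Helmholtz equation in a phaseless spatially nonoverdetermined statement, \emph{Differ. Uravn.} 57 (2021), 1164--1169.

\bibitem{Lav} M.~M. Lavrent'ev, On an inverse problem for the wave equation, \emph{Dokl. Akad. Nauk SSSR} 157 (1964), 520--521.

\bibitem{MR} R.~G. Mukhometov and V.~G. Romanov, On the problem of finding an isotropic Riemannian metric in an $n$-dimensional space, \emph{Dokl. Akad. Nauk SSSR} 243 (1978), 41--44.

\bibitem{Ramm} A.~G. Ramm, On completeness of the products of harmonic functions, \emph{Proc. Amer. Math. Soc.} 98 (1986), 253--256.

\bibitem{V} B.~R. Vainberg, \emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, New York, 1989.

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse acoustic and electromagnetic scattering with phaseless near-field data at a fixed frequency, arXiv:1906.05116.

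\end{thebibliography}

\end{document}
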